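\documentstyle[osa,manuscript]{revtex}

\title{Gyration radius of a thin circular polymer under a topological constraint: a proof of topological swelling in a channel and in a trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Simulations indicate that a thin ring polymer swells when its knot type is fixed, and the constraint has long been conjectured to act like excluded volume. We prove this for confined rings of zero thickness whose $N$ edges carry Brownian undulations. For a Gaussian polygon in a channel, with undulations of arbitrarily small amplitude, fixing any knot type raises the size exponent from $1/2$ to the self-avoiding value $1$. For a ring whose edges are aligned with an axis, squeezing a given knot to a radius $R=N^\alpha$, $0<\alpha<1/3$, costs a free energy $N^{2+o(1)}/R^3$, which is Flory's excluded-volume term. In a harmonic trap the exponent of this ring rises from $0$ to $1/5$. The proofs use many Vassiliev invariants simultaneously.
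\end{abstract}
PACS number(s): 36.20.-r, 02.10.Kn, 05.40.Fb

\section{Introduction}

A ring polymer cannot pass through itself, however thin it is. Des Cloizeaux conjectured that this alone gives a long ring the size exponent of a self-avoiding chain \cite{Cloizeaux}. Shimamura and Deguchi compared the mean square radius of gyration $R_K^2$ for a fixed knot $K$ with its unconstrained value $R^2$, by simulating polygons made of hard cylinders \cite{SD}. They found $R_K^2/R^2>1$ for long thin polygons, a weaker effect for thick ones, and equal exponents within the errors. Scaling arguments and other simulations support topological swelling and, at zero thickness, an enhanced exponent \cite{Deutsch,Grosberg,Dobay,Moore,Uehara}. Rigorous work has dealt with other questions, such as the rarity of unknots \cite{SW,DPS} and knot localization in a narrow lattice tube \cite{Beaton}. We know of no proof that fixing the knot type changes a size exponent.

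Confinement is a natural setting for the question. DNA in a nanochannel is often described by strands that follow the axis, wander sideways and reverse at hairpins \cite{Werner}. The entanglement of directed Brownian strands has been studied by scaling arguments and simulation \cite{Serna}. A closed ring is harder to treat than a set of labeled strands, since it has no linking numbers, and an entanglement made in one place may be undone far away.

In this paper we prove topological swelling for two models of a ring with zero thickness. In a channel, both models satisfy
\begin{equation}
R^2=N/12+O(1),\qquad R_K^2=N^{2-o(1)}
\end{equation}
for every knot $K$. Thus $R_K^2/R^2$ diverges like $N^{1-o(1)}$. For the second model we also determine the exponent of the compression free energy in free space, and the size exponent in a trap. These are Theorems 5 and 6 and Corollary 7 in \S VI. The edges of our rings undulate, and the proofs need this. We do not treat exactly straight edges, and we do not determine the typical size of an unconfined ring.

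\section{Random polygons with undulating edges}

Let us write points as $(w,z)$, with horizontal position $w\in{\bf R}^2$ and height $z$. A {\it skeleton} is a closed polygon with distinct nodes $(w_i,z_i)$, $i$ mod $N$, whose edges have heights $H_i=|z_{i+1}-z_i|>0$. We displace the $i$-th edge horizontally by $\sigma b_i(z)$. Here $\sigma>0$ is fixed, and the $b_i$ are independent standard planar Brownian bridges, parametrized by height and vanishing at the two nodes. The result is the ring $\vec R(t)=(w(t),z(t))$, $0\le t\le N$, where $z(t)$ is linear between integers. We take $\vec R(0)=0$ and consider two laws.

\begin{itemize}
\item In the {\it Gaussian ring}, the edge vectors of the skeleton are standard normal vectors conditioned to sum to zero. The amplitude $\sigma>0$ is arbitrary.
\item In the {\it aligned ring}, $N$ is even and $z_i$ is a uniformly chosen closed walk with steps $\pm1$. The $w_i$ form an independent planar Gaussian polygon, and $\sigma=1$. Then $w(t)$ is a planar Brownian bridge of duration $N$.
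\end{itemize}

Planar Brownian motion does not hit points, so the ring is almost surely a simple curve. It consists of finitely many arcs monotone in height, and it has a tame knot type. The two arms of a hairpin wind around each other near the tip, but rotating the tip removes this winding. We use oriented knot types; an unoriented type is a union of at most two.

Constants $c,C>0$ may change from line to line. They may depend on all fixed parameters, but not on $N$, which is always large.

\section{Gyration radius without a topological constraint}

We define
\begin{equation}
R_g^2=\frac1{2N^2}\int_0^N\!\!\int_0^N|\vec R(s)-\vec R(t)|^2\,ds\,dt .
\end{equation}
Confinement is described by a weight $0\le\omega\le1$. With $1_K$ the indicator of the knot type $K$, we put
\begin{equation}
R^2=\frac{E[\omega R_g^2]}{E[\omega]},\qquad
R_K^2=\frac{E[\omega R_g^2\,1_K]}{E[\omega\,1_K]} .
\end{equation}
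The exponents $\nu$ and $\nu_K$ are defined by $R^2=N^{2\nu+o(1)}$ and $R_K^2=N^{2\nu_K+o(1)}$.

In a {\it channel}, the nodes are confined to a vertical cylinder over a disc $\Omega$ of diameter $D$. That is, $\omega$ is the fraction of points $y\in\Omega$ such that $y+w_i\in\Omega$ for all $i$. The heights are independent of $\omega$. For $j=|i-i'|$, the mean of $(z_i-z_{i'})^2$ is $j(N-j)/N$ for the Gaussian ring and $j(N-j)/(N-1)$ for the aligned ring. The horizontal coordinates and the interpolation between nodes contribute $O(1)$. Hence $R^2=N/12+O(1)$, and $\nu=1/2$.

In a {\it trap} we use the aligned ring with $\omega=\exp(-\kappa NR_g^2)$, $\kappa>0$. This is a harmonic potential about the center of mass. With probability at least $e^{-CN}$ the ring stays in a bounded set, so $E[\omega]\ge e^{-CN}$ and $R^2\le C$. Since $R_g^2\ge1/12$ always, $\nu=0$.

\section{Method for bounding the probability of a given knot}

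Let us show that random twisting at suitably arranged places rarely produces a prescribed knot. Anticoncentration of one Vassiliev invariant was used to bound knot probabilities in Ref.~\cite{Petaluma}. Here we need very many independent invariants of comparatively low order. We obtain them from the $gl$ weight system, following the idea behind the dimension bounds of Refs.~\cite{CD,Dasbach}.

Fix $L\ge2$ and name $v=5L+2$ strands, in this order:
\[
o;\quad a_1^-,a_1,a_1^+,b_1,c_1;\quad\ldots;\quad a_L^-,a_L,a_L^+,b_L,c_L;\quad o'.
\]
We list pairs of strands $e_0,\ldots,e_d$, with $d=5L$, as follows.
\begin{enumerate}
\item First come the $2L+1$ consecutive pairs of the chain $o,a_1,c_1,a_2,c_2,\ldots,a_L,c_L,o'$.
\item Next come the pairs $(a_l,b_l)$, for $l=1,\ldots,L$.
\item Last come the pairs $(c_l,a_l^-)$ and $(c_l,a_l^+)$, for $l=1,\ldots,L$.
\end{enumerate}
The {\it pattern} is the palindrome $e_d\cdots e_1e_0e_1\cdots e_d$, of length $m=10L+1$. Each strand occurs in at most eight of its letters, whatever $L$ is.

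Let ${\cal A}$ be the universal enveloping algebra of $gl(L+1)$, with matrix units $E_{ij}$, $0\le i,j\le L$. We attach one tensor factor ${\cal A}$ to each strand and put $t_{ab}=\sum_{i,j}E_{ij}^{(a)}E_{ji}^{(b)}$. We write $t_0,\ldots,t_d$ for the elements attached to $e_0,\ldots,e_d$. Let $\pi:{\cal A}^{\otimes v}\to{\cal A}$ multiply the factors in the order of the strands. For $y\in{\bf C}^d$ define
\begin{equation}
\Gamma_k(y)=\sum_{j_1+\cdots+j_d=k-1}\frac{y_1^{j_1}\cdots y_d^{j_d}}{j_1!\cdots j_d!}\;
\pi\left[({\rm ad}\,t_d)^{j_d}\cdots({\rm ad}\,t_1)^{j_1}t_0\right].
\label{Gamma}
\end{equation}

\medskip\noindent{\bf Lemma 1.} {\it For every $G\ge1$ there is $k$ with $2\le k\le C_LG^{1/(L-1)}$ such that the elements $\Gamma_k(y)$, $y\in{\bf C}^d$, span a space of dimension at least $G$.}

\medskip\noindent{\it Proof.} The span contains every coefficient of the polynomial (\ref{Gamma}). Take even integers $r_1,\ldots,r_L\ge4$. Starting from $t_0$, apply ad of each remaining pair of the chain once, and then apply each ${\rm ad}\,t_{a_lb_l}$ exactly $r_l-2$ times. Call the result $Y$. Now apply ${\rm ad}(t_{c_la_l^-}-t_{c_la_l^+})$ for each $l$, followed by $\pi$. The resulting element $Y_r$ belongs to the span for $k=\sum_lr_l+L+1$. The strands $a_l^\pm$ are the immediate neighbors of $a_l$ and do not occur in $Y$. The difference therefore becomes a commutator on the strand $a_l$:
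\begin{equation}
Y_r=\pi\left[\prod_{l=1}^L\Big(\sum_{i,j}{\rm ad}\,E_{ji}^{(a_l)}\;{\rm ad}\,E_{ij}^{(c_l)}\Big)Y\right].
\label{Yr}
\end{equation}

We compute its symbol of degree $k-L+1$ in the Poincar\'e--Birkhoff--Witt filtration. Symbols are polynomials in one matrix $X_a$ for each strand, and the rules are these:
\begin{itemize}
\item $t_{ab}$ has symbol ${\rm tr}\,X_aX_b$;
\item ${\rm ad}\,E_{ij}^{(a)}$ differentiates along $\dot X_a=[X_a,E_{ij}]$;
\item ${\rm ad}\,t_{ab}$ differentiates along $\dot X_a=[X_a,X_b]$, $\dot X_b=[X_b,X_a]$;
\item $\pi$ sets all the matrices equal.
\end{itemize}
Since ${\rm ad}\,t_{ab}$ leaves $X_a+X_b$ fixed, the symbol of $Y$ is
\[
{\rm tr}\left(X_o\;{\rm ad}P_1\,{\rm ad}X_{c_1}\cdots{\rm ad}P_L\,{\rm ad}X_{c_L}\;X_{o'}\right),\qquad
P_l=\big(-{\rm ad}(X_{a_l}+X_{b_l})\big)^{r_l-3}[X_{a_l},X_{b_l}] .
\]
We take the derivatives in (\ref{Yr}) and then set all matrices equal to ${\rm diag}(x_0,\ldots,x_L)$. This replaces $X_{c_l}$ by $(x_i-x_j)E_{ij}$ and $P_l$ by $-2^{r_l-3}(x_i-x_j)^{r_l-1}E_{ji}$.

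Identify diagonal matrices with vectors, and let $\gamma$ run over the roots $E_{ii}-E_{jj}$, $i<j$. On a diagonal matrix $h$ we have ${\rm ad}E_{ji}\,{\rm ad}E_{ij}\,h=(\gamma\cdot h)\gamma$. Hence the symbol of $Y_r$ is a nonzero multiple of
\begin{equation}
Q_r(x)=\sum_{\gamma_1,\ldots,\gamma_L}(x\cdot\gamma_1)(\gamma_1\cdot\gamma_2)\cdots(\gamma_{L-1}\cdot\gamma_L)(\gamma_L\cdot x)\prod_{l=1}^L(\gamma_l\cdot x)^{r_l}.
\end{equation}

Let $B\ge L$, and restrict to sequences $r_1<\cdots<r_L$ taken from the $B$ even numbers $4LB,\ldots,4LB+2B-2$. We claim that these $Q_r$ are linearly independent. Put $x_0=1$, and consider the coefficient of $x_1^{i_1}\cdots x_L^{i_L}$ with $1\le i_l\le2B$ for every $l$. This monomial has degree less than $4LB$, so only roots involving the index $0$ contribute. Every variable must occur, so the $L$ roots are distinct, and their mutual products equal $1$. Up to a sign independent of $r$, the coefficient is
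\[
\sum_{\rho\in S_L}\prod_{l=1}^L{r'_l\choose i_{\rho(l)}},\qquad r'=(r_1+1,r_2,\ldots,r_{L-1},r_L+1).
\]
A relation $\sum_r\lambda_rQ_r=0$ thus gives $\sum_r\lambda_r\sum_\rho\prod_lg_{\rho(l)}(r'_l)=0$ for all polynomials $g_1,\ldots,g_L$ of degree at most $2B$ that vanish at $0$. On the $2B$ integers $4LB,\ldots,4LB+2B-1$, each $g_l$ can be chosen to be the indicator of any one point. The sequences $r'$ are strictly increasing, so such a choice isolates any one $\lambda_r$. This proves the claim.

The sum $\sum_lr_l$ takes at most $LB$ values. Some value is therefore shared by at least ${B\choose L}/(LB)$ sequences, and it gives $k\le8L^2B$. We can make this number at least $G$ with $B\le C_LG^{1/(L-1)}$. Q.E.D.

\medskip
A {\it twist site} of a knot is a ball in which the knot is a braid of two equally oriented strands. A {\it copy} of the pattern consists of $v$ disjoint arcs of the knot and $m$ twist sites. The arcs are met in the listed order from a base point. The $j$-th site involves the two arcs named by the $j$-th letter, and each arc meets its sites in the order of the word. Different copies are required to have disjoint arcs and disjoint sites. They may be entangled with each other, and with the rest of the knot, in any way.

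\medskip\noindent{\bf Lemma 2.} {\it Suppose that a knot contains $G$ copies of the pattern. Let $K(n)$ be obtained by adding $n_j$ full twists at the $j$-th of its $mG$ sites. If the $n_j$ are independent random integers, each taking any one value with probability at most $\theta\le1$, then for every knot type $K$}
\begin{equation}
P\big(K(n)=K\big)\le\big(C_LG^{1/(L-1)}\theta\big)^G .
\end{equation}

\noindent{\it Proof.} We use three standard facts \cite{CDM}.

(a) Let $f$ be a Vassiliev invariant of order at most $k$, with weight system $W_f$. A unit increase of $n_j$ is a crossing change, so finite differences of $f(K(n))$ are values on singular knots. Hence $f(K(n))$ is a polynomial of degree at most $k$ \cite{Dean,Trapp}. Its part of degree $k$ is $\sum_{|\alpha|=k}W_f({\cal D}_\alpha)n^\alpha/\alpha!$, where the chord diagram ${\cal D}_\alpha$ has $\alpha_j$ chords at the $j$-th site.

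(b) Putting $\sum E_{ij}\otimes E_{ji}$ on each chord and multiplying along the knot gives an ${\cal A}$-valued function $W$ satisfying the four-term relation. Let $\Theta$ be its value on one chord. The deframed function $W'({\cal D})=\sum_I(-\Theta)^{|I|}W({\cal D}\setminus I)$, summed over sets $I$ of chords, also satisfies the one-term relation.

(c) By Kontsevich's theorem, every complex-valued function on diagrams with $k$ chords that satisfies both relations is the weight system of an invariant of order at most $k$.

By Lemma 1 we can choose $k$, vectors $y^1,\ldots,y^G$, and linear functionals $\phi_g$ on ${\cal A}$ with $\phi_g(\Gamma_k(y^{g'}))=\delta_{gg'}$. Let $f_g$ be an invariant with weight system $\phi_g\circ W'$, and let $F_g(n)$ be the part of degree $k$ of $f_g(K(n))$.

We evaluate $F_g$ on a complex subspace of dimension $G$, with coordinates $s_1,\ldots,s_G$. For a small $\zeta\ne0$, the sites of the $g$-th copy receive the values
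\[
s_g\,(y^g_d,\ldots,y^g_1,\zeta,-y^g_1,\ldots,-y^g_d).
\]
In the series $\sum_\alpha W({\cal D}_\alpha)n^\alpha/\alpha!$, this copy contributes on its own arcs the factor
\[
e^{s_gy^g_dt_d}\cdots e^{s_gy^g_1t_1}\,e^{s_g\zeta t_0}\,e^{-s_gy^g_1t_1}\cdots e^{-s_gy^g_dt_d}
=1+\zeta s_g\,e^{s_gy^g_d{\rm ad}t_d}\cdots e^{s_gy^g_1{\rm ad}t_1}t_0+O(\zeta^2).
\]
The copies therefore add at first order in $\zeta$, however their arcs interlace. Deframing multiplies the series by $\exp(-\Theta\zeta\sum_gs_g)$, which at first order affects only degree one. Thus
\begin{equation}
F_g=\zeta s_g^k+O(\zeta^2),
\end{equation}
uniformly for $\max_g|s_g|=1$. For small $\zeta$, the homogeneous polynomials $F_g$ have no common zero on our subspace except the origin. Their common zero set in ${\bf C}^{mG}$ consequently has codimension at least $G$.

The points at infinity of the variety $\{n:f_g(K(n))=f_g(K)\mbox{ for all }g\}$ lie in that zero set. So every component of this variety also has codimension at least $G$. By B\'ezout's inequality, the degrees of the components sum to at most $k^G$.

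Finally, an irreducible variety of codimension $j$ and degree $\Delta$ contains $n$ with probability at most $\Delta\theta^j$. This follows by induction on the number of coordinates. If the last coordinate is constant on the variety, it supplies a factor $\theta$, and the codimension in the other coordinates is $j-1$. Otherwise we condition on the last coordinate, and each slice has codimension $j$ and total degree at most $\Delta$. Summing over components gives the bound $(k\theta)^G$. Q.E.D.

\section{Dense ring polymers under a topological constraint}

Let us now find copies of the pattern in a dense ring. For an integer $T$, the planes $z\in{\bf Z}/T$ cut space into {\it windows}. In this section and the next, an {\it arc} is a part of an edge that crosses a window completely. Given a constant $A$, we call an arc {\it calm} if its horizontal projection has diameter at most $AT^{-1/2}$, and its skeleton edge has slope $|w_{i+1}-w_i|/H_i\le N$.

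\medskip\noindent{\bf Proposition 3.} {\it Fix $\sigma,A,\epsilon>0$. The following holds for all large $N$, uniformly over skeletons and knot types $K$. Let $U$ be a union of $V\ge1$ unit lattice cubes, and let $T$ and $S$ be integers with}
\[
A^2\le T\le N,\qquad N^\epsilon VT^2\le S\le N^2 .
\]
{\it Then, given the skeleton,}
\begin{equation}
P\big(\mbox{the ring has type $K$, and at least $S$ calm arcs meet $U$}\big)\le\exp(-SN^{-\epsilon}).
\end{equation}

\noindent{\it Proof.} Choose $L$ with $2/(L-1)\le\epsilon/40$, and set
\[
q=N^{\epsilon/20},\qquad\mu=\lceil q^{10}\rceil,\qquad\tau=1/(mT),\qquad\eta=N^{-20}.
\]
Each window consists of $m$ {\it layers} of thickness $\tau$. The part of an edge in a layer is a {\it piece}. We condition on the positions of all edges at the heights in $\tau{\bf Z}$. The pieces are then independent Brownian bridges.

\medskip\noindent{\it Step 1: cells.} Call an arc eligible if its skeleton slope is at most $N$, its lowest point is within distance $2$ of $U$, and its $m+1$ known positions are horizontally within $AT^{-1/2}$ of that point. Eligibility is determined by the conditioning, and calm arcs meeting $U$ are eligible. So we may assume that $S$ arcs are eligible.

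Classify them by their direction (up or down), their window, and the square of a grid of mesh $T^{-1/2}$ containing their lowest point. There are at most $CVT^2$ classes. Divide each class into {\it cells} of $v\mu$ arcs. At most $CVT^2v\mu\le S/2$ arcs are left over, so we can keep
\[
J=4\lfloor S/(8v\mu)\rfloor,\qquad cSN^{-\epsilon/2}\le J\le N^2,
\]
cells. Order the arcs of each cell along the ring and split them into $v$ consecutive blocks of $\mu$ arcs. A {\it selection} picks one arc from each block, and these arcs are named as the strands of the pattern.

\medskip\noindent{\it Step 2: encounters.} Take two pieces $w',w''$ of a cell in the same layer. The bridges $u=w'-w''$ and $\bar w=(w'+w'')/2$ are independent. The endpoints of $u$ are within $C\sqrt\tau$ of the origin. We use the skew-product representation \cite{IM}: for free Brownian motion, $\log|u|$ and $\arg u$ are independent Brownian motions in the clock $2\sigma^2\int|u|^{-2}dz$.

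The pieces have an {\it encounter} if some component of $\{|u|<\eta\}$ lies in the middle third of the layer and has clock length at least $q^2$. Let $I$ be the first such component. The event and the interval depend only on $|u|$.

An encounter has probability at least $p=c/q$. To see this, measure height from the bottom of the layer, and let $u$ first be a free Brownian motion. Consider the following successive events.
\begin{enumerate}
\item $\sqrt\tau\le|u(\tau/3)|\le2\sqrt\tau$. This has probability at least $c$.
\item Within a further height $\tau/6$, $|u|$ reaches $\eta e^{-q}$. By Spitzer's estimate \cite{Spitzer}, a disc of small radius $r$ at distance of order one is hit within a fixed time with probability at least $c/\log(1/r)$. After scaling, this gives at least $c/q$.
\item The return to $|u|=\eta$ takes clock length at least $q^2$ and height at most $\tau/6$. This has probability at least $c$, since $\log|u|$ must rise by $q$ and $\eta^2\ll\tau$.
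\item $|u(2\tau/3)|\le C\sqrt\tau$. This has probability at least $c$.
\end{enumerate}
On the last event, the law of the bridge up to $2\tau/3$ has density at least $c$ with respect to the free law. This proves the bound.

Given an encounter, condition on $\bar w$, on $|u|$, and on $u$ outside $I$. The change of $\arg u$ over $I$ is then a centered Gaussian variable of variance at least $q^2$, conditioned to lie in a given coset of $2\pi{\bf Z}$. Hence
\begin{equation}
\mbox{the number of turns in $I$ takes any one value with probability at most $C/q$.}
\label{atom}
\end{equation}

\medskip\noindent{\it Step 3: most cells are rich.} Number the layers of a cell in the direction of its arcs. For a selection $s$, let $E_s$ be the event that, for every $j$, the two arcs named by the $j$-th letter have an encounter in the $j$-th layer. Put
\[
Z=\mu^{-v}\sum_s\frac{1_{E_s}}{P(E_s)},
\]
so that $E[Z]=1$. If $s$ and $s'$ agree in $j$ blocks, their required encounters share a piece in at most $8j$ layers. In all other layers they are independent. Thus $P(E_s\cap E_{s'})\le p^{-8j}P(E_s)P(E_{s'})$, and
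\[
E[Z^2]\le(1+p^{-8}/\mu)^v=1+O(q^{-2}).
\]
Call the cell {\it rich} if $Z\ge1/2$. By Chebyshev's inequality this fails with probability $O(q^{-2})$. Cells are independent, so the probability that $J/4$ of them fail is at most $2^J(Cq^{-2})^{J/4}\le e^{-J}$.

\medskip\noindent{\it Step 4: few cells are spoiled.} A cell is {\it spoiled} if, at some height in the middle third of a layer, two of its pieces are within $\eta$ of each other, and a third piece of the ring is within $3\eta$ of one of them.

Put $h=\eta^{5/2}$ and extend each $b_i$ by zero outside its edge. Let ${\cal M}$ be the event that no $\sigma b_i$ oscillates by more than $\eta$ on any interval of length $h$ within distance $3$ of the heights of $U$. Given only the skeleton, Gaussian tails and a union bound show that ${\cal M}$ fails with probability at most $N^C\exp(-c\eta^2/h)\le\exp(-N^9)$.

In the middle third of every layer fix a grid of heights with mesh of order $h$ and at most $h$. On ${\cal M}$, a spoiled cell has a {\it witness}: a grid height $z$, two pieces $w',w''$ of the cell, and a third edge $i$, such that
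\[
|w'(z)-w''(z)|\le5\eta,\qquad{\rm dist}\big(w'(z),\,\Pi_i+\sigma b_i(z)\big)\le6\eta .
\]
Here $\Pi_i$ is a line containing the horizontal projection of the $i$-th skeleton edge. Given all other pieces, $w'(z)$ and $w''(z)$ are independent Gaussian vectors with variance of order $\tau$. A specified witness therefore has conditional probability at most $C\eta^3\tau^{-3/2}\le C\eta^3N^{3/2}$. There are at most $CN^5/h$ possible witnesses, counting the choice of the cell. The product of these two bounds is $CN^{-7/2}$.

Suppose that $J/4$ cells have witnesses. Pick one, discard the cell, if any, that contains its third piece, and continue among the remaining cells. This gives a sequence of at least $J/8$ witnesses in which the pair $w',w''$ never occurs in an earlier witness. By successive conditioning, such a sequence exists with probability at most $(CN^{-7/2})^{J/8}\le e^{-J}$.

\medskip\noindent{\it Step 5: twisting.} Fix a set of $G=J/2$ cells and a selection in each. Write ${\bf s}$ for this family and $E_{\bf s}$ for the event that all its $mG$ encounters occur. These encounters use distinct pieces. On $E_{\bf s}$, condition on all other pieces, and for each encounter on $\bar w$, on $|u|$, and on $u$ outside $I$. The $mG$ numbers of turns remain independent and satisfy (\ref{atom}).

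Define the reduced position of a piece to be $\bar w$ during its selected encounter, and its actual position otherwise. Call ${\bf s}$ {\it isolated} if, throughout each encounter, all other pieces have reduced positions more than $2\eta$ from $\bar w$. This property is determined by the conditioning, and it holds if the $G$ cells are unspoiled.

If ${\bf s}$ is isolated, the tubes of radius $\eta$ around the curves $\bar w$ over the intervals $I$ are disjoint twist sites. They form $G$ copies of the pattern, and the knot type depends only on the remaining numbers of turns. Since $G^{1/(L-1)}\le q^{1/2}$, Lemma 2 gives
\[
P(K,\ E_{\bf s},\ {\bf s}\mbox{ isolated})\le(Cq^{-1/2})^GP(E_{\bf s}).
\]
When all $G$ cells are rich, the product of their variables $2Z$ is at least $1$. Hence
\[
P(K,\mbox{ all $G$ cells rich and unspoiled})
\le2^G\mu^{-vG}\sum_{\bf s}\frac{P(K,\ E_{\bf s},\ {\bf s}\mbox{ isolated})}{P(E_{\bf s})}
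\le(Cq^{-1/2})^G .
\]
The sum over at most $2^J$ sets of cells is at most $e^{-J}$. Together with Steps 3 and 4, the probability in the proposition is at most $3e^{-J}+\exp(-N^9)\le\exp(-SN^{-\epsilon})$. Q.E.D.

\section{Asymptotic growth of $R_K^2$}

Let us first bound the probability of a given knot from below.

\medskip\noindent{\bf Lemma 4.} {\it Fix $K$. For either ring in a channel, $E[\omega1_K]\ge e^{-CN}$. For the unconfined aligned ring, $P(K)\ge e^{-CN}$, and for $0<\alpha<1/3$,}
\begin{equation}
P(K,\ R_g\le N^\alpha)\ge\exp(-CN^{2-3\alpha}).
\label{lower}
\end{equation}

\noindent{\it Proof.} For $M\ge2$, take a simple closed polygon $y_1,\ldots,y_{2M}$ in ${\bf Z}^2$ of diameter at most $C\sqrt M$. The boundary of a serpentine row of unit squares will do. We build a reference polygon from $2M$ runs of steps of unit height, which alternately rise from height $0$ and return to it. The $j$-th run moves horizontally from $y_{j-1}$ to $y_j$ in its first step and is vertical afterwards. Its projection traverses a simple closed curve monotonically, so this polygon is unknotted.

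In the vertical part of one run, insert a fixed polygonal arc knotted as $K$, with steps of unit height, within horizontal distance $1/4$ of the run. If $N/M$ is large, we can choose the heights of the runs, differing by at most one, so that there are $N$ steps. For the Gaussian ring with odd $N$, we subdivide one vertical step.

Non-adjacent edges of this polygon are at distance at least $c$. Any ring that is uniformly close enough to it has type $K$. Indeed, in the linear homotopy between them only the two arms of a hairpin can meet, and only near the tip. There they form an isolated arc with one extremum of height, which is always unknotted.

Now shrink the reference polygon horizontally by a factor $a\le1$. The aligned ring has the reference heights with probability at least $2^{-N}$. By the Cameron--Martin formula and the Brownian small-ball estimate, $w$ stays within $ca$ of the reference path with probability at least $\exp(-CN/a^2)$. For fixed $a$, the nodes and bridges of the Gaussian ring are also close enough with probability at least $e^{-CN}$.

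Taking $M=2$ and a small fixed $a$ proves the first two bounds. Taking $M=\lceil CN^{1-\alpha}\rceil$ and $a=cN^\alpha/\sqrt M$ proves (\ref{lower}). Q.E.D.

\medskip\noindent{\bf Theorem 5.} {\it Consider the aligned ring, or the Gaussian ring with any $\sigma>0$, in a channel of any diameter $D>0$. For every knot type $K$ and every $0<\epsilon<1/2$,}
\begin{equation}
\frac{E[\omega1_K;\ R_g\le N^{1-\epsilon}]}{E[\omega1_K]}\le e^{-cN\log N}.
\label{channel}
\end{equation}
{\it Moreover $R_K^2=N^{2-o(1)}$. Thus $\nu_K=1$, whereas $\nu=1/2$.}

\medskip\noindent{\it Proof.} Put $\delta=\epsilon/10$, and call an edge ordinary if $N^{-\delta}\le H_i\le N^\delta$. All edges of the aligned ring are ordinary. For the Gaussian ring, any $\lceil N/8\rceil$ height increments have joint density at most $C^N$, and $\sum H_i^2$ is a chi-square variable. Hence at least $3N/4$ edges are ordinary, except with probability $e^{-cN\log N}$.

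Fix such a skeleton with $\omega>0$. If $R_g\le N^{1-\epsilon}$, half of the contour has height within $2N^{1-\epsilon}$ of the mean height. So $\lceil N/4\rceil$ ordinary edges lie in a height range of length $CN^{1-\epsilon}$. These edges and this range can be chosen from the skeleton alone. Let $U$ be the union of the cubes that meet $\{|w|\le D+N^\delta\}$ in this range, so that $V\le CN^{1-8\delta}$. Put $T=\lceil N^{4\delta}\rceil$ and choose $\lfloor N^{3\delta}/2\rfloor$ arcs on each of these edges.

Write each $b_i$ as a Brownian motion $B_i$ minus its linear part. We have $\sup|\sigma B_i|\le N^\delta/2$ except with probability $C\exp(-cN^\delta)$, independently over the chosen edges. When this bound holds, the edge lies in $U$, and it differs from $\sigma B_i$ by an affine function of slope at most $DN^\delta+N^{2\delta}/2\le T^{1/2}$. An arc of this edge is then calm provided that $\sigma B_i$ oscillates on it by at most $(A-1)T^{-1/2}$. These oscillation events are independent, and each has probability at least $0.99$ for large fixed $A$.

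By binomial tail bounds, at least $S=\lfloor N^{1+3\delta}/20\rfloor$ calm arcs meet $U$, except with probability $\exp(-cN^{1+\delta})$. Since $N^\delta VT^2\le CN^{1+\delta}\le S$, Proposition 3 applies with $\delta$ in place of $\epsilon$. It gives the bound $\exp(-cN^{1+2\delta})$. The numerator in (\ref{channel}) is therefore at most $e^{-cN\log N}$, and Lemma 4 proves (\ref{channel}). In particular $R_K^2\ge N^{2-2\epsilon}/2$.

For the upper bound, $R_g$ is at most the length of the skeleton plus $2\sigma\max_i\sup|b_i|$. This gives $E[e^{cR_g}]\le C^N$, and Lemma 4 then yields $R_K^2\le CN^2$. Q.E.D.

\medskip
Let us next remove the channel and ask how much it costs to make a given knot small.

\medskip\noindent{\bf Theorem 6.} {\it For the unconfined aligned ring, every knot type $K$ and every $0<\alpha<1/3$,}
\begin{equation}
P(R_g\le N^\alpha\mid K)=\exp\left(-N^{2-3\alpha+o(1)}\right).
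\label{Flory}
\end{equation}

\noindent{\it Proof.} The lower bound is (\ref{lower}). For the upper bound, take a small $\epsilon>0$ and $T=\lfloor N^{1-3\alpha-2\epsilon}\rfloor$. The ring has exactly $NT$ arcs. Write $w(t)=B(t)-tB(N)/N$ with $B$ a Brownian motion, and fix a large $A$. Except with probability $C\exp(-cNT)$, all of the following hold:
\begin{itemize}
\item $\sup|w|\le N^2$, and all skeleton slopes are at most $N$;
\item $|B(N)|/N\le T^{1/2}$;
\item $B$ oscillates by at most $(A-1)T^{-1/2}$ on at least three quarters of the arcs.
\end{itemize}
Three quarters of the arcs are then calm.

If $R_g\le N^\alpha$, half of the contour lies within $2N^\alpha$ of the center of mass. Thus $S=\lfloor NT/4\rfloor$ calm arcs meet a lattice box $U$ of volume $V\le CN^{3\alpha}$, which is one of at most $N^C$ fixed boxes. We have $N^\epsilon VT^2\le S$, so Proposition 3 gives
\[
P(K,\ R_g\le N^\alpha)\le\exp(-cN^{2-3\alpha-3\epsilon}).
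\]
Since $2-3\alpha>1$, division by $P(K)\ge e^{-CN}$ does not change the exponent when $\epsilon$ is small. Q.E.D.

\medskip
With $R=N^\alpha$, the free energy in (\ref{Flory}) is $N^{2+o(1)}/R^3$. This is the two-body term of Flory theory, although the ring has no volume. Without the constraint, the standard small-ball estimate bounds the cost of the same compression by $CN/R^2$.

\medskip\noindent{\bf Corollary 7.} {\it For the aligned ring in a trap, $R_K^2=N^{2/5+o(1)}$ for every $K$ and every $\kappa>0$. Thus $\nu_K=1/5$, whereas $\nu=0$.}

\medskip\noindent{\it Proof.} Equation (\ref{lower}) with $\alpha=1/5$ gives $E[\omega1_K]\ge\exp(-CN^{7/5})$. Fix a small $\delta>0$. By Theorem 6, the event $R_g\le N^{1/5-\delta}$ contributes at most $\exp(-N^{7/5+3\delta-o(1)})$ to $E[\omega1_K]$. On the event $R_g\ge N^{1/5+\delta}$ we have $\omega R_g^2\le\exp(-\kappa N^{7/5+2\delta}/2)$. Both contributions are negligible. Q.E.D.

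\medskip
Let us finally consider the role of thickness. For the aligned ring in a channel, require that non-adjacent edges keep a horizontal distance at least $2r$ at equal heights. If $r$ is below a constant depending on $K$ and $D$, the rings constructed in Lemma 4 satisfy this condition. The condition can only reduce the numerator in (\ref{channel}), so $\nu_K=1$ for all such $r\ge0$. For $r>0$, at most $C/r^2$ nodes share a height, so every configuration has $R_g\ge cr^2N$. Then $\nu=1$ as well, and $R_K^2/R^2\le Cr^{-4}$. The contrast between thin and thick rings observed in Ref.~\cite{SD} therefore takes a sharp form in a channel. The swelling ratio stays bounded for each such $r>0$, and it grows like $N^{1-o(1)}$ at $r=0$.

In summary, a fixed knot type gives these rings of zero thickness the excluded-volume exponents in a channel, in a trap, and under compression. The results are asymptotic, and we have not estimated the lengths at which they set in. It remains open whether the factors $N^{o(1)}$ can be removed, whether the results hold at $\sigma=0$, and whether $\nu_K>1/2$ in free space.

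\end{document}
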